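# A short construction of a saturated, $\Delta_1$-definable nonstationary ideal with a $\Delta^1_4$ well-order of the reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffelner proved that $M_1$ has a generic extension in which the nonstationary ideal on $\omega_1$ is saturated and $\Delta_1$-definable from $\omega_1$, and the reals have a $\Delta^1_4$ well-order. We give a short proof. We use Shelah's forcing for saturation without modification, and follow it by one finite support iteration of posets of finite sets. The only properties of $M_1$ needed are a Woodin cardinal and a $\Sigma^1_3$-good well-order of the reals.

## 1. Introduction

Write NS for the nonstationary ideal on $\omega_1$. It is *saturated* if among any $\aleph_2$ stationary sets two have stationary intersection. "$\Sigma_1(\omega_1)$" means definable over $(H(\omega_2),\in)$ by a $\Sigma_1$ formula whose only parameter is $\omega_1$, and similarly for $\Delta_1(\omega_1)$. Projective pointclasses are lightface. Reals are elements of $\omega^\omega$, and strings are elements of $\omega^{<\omega}$.

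A well-order of the reals is *$\Sigma^1_3$-good* if it has type $\omega_1$ and the relation "$z$ codes an enumeration of $\{y:y\le x\}$" is $\Sigma^1_3$.

**Theorem.** *Suppose that $V$ has a Woodin cardinal and a $\Sigma^1_3$-good well-order of the reals. Then $V$ has a generic extension in which*

1. *NS is saturated;*
2. *NS is $\Delta_1(\omega_1)$;*
3. *the reals have a $\Delta^1_4$ well-order.*

*In particular, the canonical inner model $M_1$ with one Woodin cardinal has such an extension.*

### Previous results

Shelah [14] forced (1) from a Woodin cardinal. Over $M_1$, Friedman and Hoffelner [4] obtained (1) and (3), and Hoffelner [8] obtained (1) and (2). Hoffelner, Larson, Schindler and Wu [10] added Martin's Axiom to the latter result. The theorem for $M_1$ is due to Hoffelner [9], whose proof is the only earlier one I know.

That proof rebuilds Shelah's iteration to include Caicedo–Veličković coding, almost disjoint coding and $\aleph_2$ independent Suslin trees. The rebuilt iteration must preserve Suslin trees and make saturation indestructible by ccc forcing. The proof then codes a class of "suitable" models that recognise the trees, writes information on the trees, and localises this information to countable models. It uses comparison and condensation for mice to remove parameters.

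### What is new

The proof below replaces this machinery by one coding device. We fix a definable set $F$ of $\aleph_1$ mutually generic reals. We *mark* a real $z$ by covering $F$ with countably many closed sets that never split three ways at certain levels determined by $z$. This has three advantages.

* The same set $F$ serves for every $z$, and a $\Delta$-system argument shows that nothing is marked by accident. So there is no $\omega_2$-sequence of coding objects to construct, preserve or recognise.
* Being marked is both $\Sigma_1(\omega_1)$ and $\Sigma^1_4$, by inspection of the definition. So no localisation is needed.
* The coding forcing preserves saturation by a counting argument. So no indestructibility has to be arranged.

No mice occur in the argument, which is why the theorem holds under the more general hypothesis above.

### Sources of ideas

The plan of forcing saturation first and coding by ccc forcing afterwards is Hoffelner's [8]. Making a long well-order projective by ccc forcing goes back to Harrington [6]. Our poset combines Silver's form of almost disjoint coding (see [12]) with a linked forcing of the kind used for constant prediction (see [3]). Using mutually generic reals in $\Delta$-system arguments is classical (compare [16]). Lemma 6 is an argument in the style of Baumgartner and Taylor [2].

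## 2. Quoted results

Besides textbook forcing and Shoenfield absoluteness, we use three classical results.

**Fact A** (Steel [15, Theorem 4.5 and its proof]). *In $M_1$, the order of construction is a $\Sigma^1_3$-good well-order of the reals.*

This is used only to deduce the last sentence of the theorem.

**Fact B** (Martin–Solovay [11]). *Forcing of size less than a measurable cardinal does not change the truth of $\Sigma^1_3$ statements about ground model reals.*

A Woodin cardinal $\delta$ is a limit of measurable cardinals, so this applies to every forcing of size less than $\delta$.

**Fact C** (Shelah [14, Chapters X and XVI]). *Let $\delta$ be Woodin. There is a revised countable support iteration $\langle B_\alpha:\alpha\le\delta\rangle$ of semiproper forcings that add no reals, namely antichain sealing forcings and $\sigma$-closed collapses, such that the following hold for generic $G\subseteq B_\delta$.*

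* **(a)** *In $V[G]$, NS is saturated and $2^{\aleph_1}=\aleph_2=\delta$.*
* **(b)** *$|B_\alpha|<\delta$ for $\alpha<\delta$. Every subset of $\omega_1$ in $V[G]$ lies in some $V[G_\alpha]$ with $\alpha<\delta$.*
* **(c)** *All quotients $B_\beta/G_\alpha$ are semiproper. In particular, $\omega_1$ is preserved.*
* **(d)** *For each limit $\beta\le\delta$, one of two cases holds. Either $\operatorname{cf}\beta=\omega$ in some $V[G_\alpha]$ with $\alpha<\beta$, and there $B_\beta/G_\alpha$ is the inverse limit of the earlier quotients. Or $\operatorname{cf}\beta>\omega$ in $V[G_\beta]$, and $B_\beta$ is the direct limit below some condition in $G_\beta$.*

An exposition of Shelah's theorem is in [7, Chapter 1]. Items (c) and (d) belong to the general theory of semiproper iterations; see [5]. Some expositions first add a Cohen subset of $\delta$. This preserves $V_\delta$ and the Woodinness of $\delta$, so we may regard it as part of $V$.

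From now on, $V$ satisfies the hypothesis of the theorem, and $W=V[G]$ is the model of Fact C. Let $\langle d_\xi:\xi<\omega_1\rangle$ enumerate the reals of $V$ along the good well-order.

**Lemma 1.** *Every real of $W$ is bounded pointwise by a real of $V$.*

This is a standard preservation property, proved by Miyamoto [13] under CH for his version of semiproper iteration. For completeness, Section 6 gives the usual proof in our setting.

## 3. The set $F$

Fix a recursive list $\langle c_n:n<\omega\rangle$ of $2^{<\omega}$ in which every element occurs infinitely often. Three reals form a *fork at level $n$* if they agree below $n$ and take three different values at $n$. The *colour* of this fork is $c_n$. For $a\subseteq2^{<\omega}$, a set of reals is *$a$-free* if it contains no fork with colour in $a$.

In $V$, define $u_\xi$ for $\xi<\omega_1$ by recursion. It is the least real lying in every dense open set that is $\Sigma^0_1$ in finitely many of the reals $d_\eta,u_\eta$ with $\eta<\xi$. Such a real exists by the Baire category theorem, and the $u_\xi$ are distinct. Put
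$$\vec u=\langle u_\xi:\xi<\omega_1\rangle,\qquad F=\{u_\xi:\xi<\omega_1\}.$$

These reals are mutually generic:

$(*)$ *If $D\subseteq(\omega^\omega)^k$ is dense and $\Sigma^0_1(d_\beta)$, and $\beta<\xi_1<\dots<\xi_k$, then $(u_{\xi_1},\dots,u_{\xi_k})\in D$.*

For $k=1$ this holds by definition. For $k>1$ and any string $t$, the set of $(k-1)$-tuples $\bar v$ such that $(\bar v,v)\in D$ for some $v\supseteq t$ is dense and $\Sigma^0_1(d_\beta)$. By induction it contains $(u_{\xi_1},\dots,u_{\xi_{k-1}})$. So the section of $D$ over this tuple is dense. The section is $\Sigma^0_1$ in $d_\beta,u_{\xi_1},\dots,u_{\xi_{k-1}}$, and therefore contains $u_{\xi_k}$.

**Lemma 2.** *In $W$, let $c\in2^{<\omega}$, and let $\bar v_\xi=(v_\xi^j)_{j<k}\in F^k$ for $\xi<\omega_1$. There are distinct $\xi,\eta,\zeta$ such that, for every $j<k$, the reals $v^j_\xi,v^j_\eta,v^j_\zeta$ are all equal or form a fork of colour $c$.*

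*Proof.* Pass to an uncountable subsequence on which each coordinate is constant or injective, and on which the $\vec u$-indices of the entries always have the same order pattern. Delete constant and repeated coordinates, and permute the rest. We may thus assume that $k\ge1$, that every coordinate is injective, and that the $\vec u$-indices increase along each tuple.

Suppose the conclusion fails. Let $c_n=c$ and $\bar t\in(\omega^n)^k$. The numbers $\min_jv^j_\xi(n)$, taken over those $\xi$ with $\bar v_\xi{\restriction}n=\bar t$, are bounded. Otherwise we could choose three such tuples, each with all its values at $n$ above those of the preceding one, and they would fork at level $n$ in every coordinate.

Hence there is $g:\bigcup_n(\omega^n)^k\to\omega$ such that no $\bar v_\xi$ belongs to
$$D=\{\bar v:\exists n\ (c_n=c\ \text{ and }\ \min_jv^j(n)>g(\bar v{\restriction}n))\}.$$
Increasing $g$ shrinks $D$, so by Lemma 1 we may take $g\in V$. Then $D$ is $\Sigma^0_1(d_\beta)$ for some $\beta$. It is dense, because $c_n=c$ for infinitely many $n$. Since the coordinates are injective, some $\bar v_\xi$ has all its $\vec u$-indices above $\beta$. This contradicts $(*)$. ∎

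**Lemma 3.** *Let $W'$ be a generic extension of $V$ with the same $\omega_1$. Suppose that each real of $W'$ lies in an intermediate extension of $V$ by a forcing of size less than $\delta$. Then, in $W'$, the set $F$ is $\Sigma^1_3$ and $\{\vec u\}$ is $\Sigma_1(\omega_1)$.*

*Proof.* Let WO be the set of codes for countable ordinals. In $V$, the relation "$w\in\mathrm{WO}$ and $u=u_{|w|}$" has a $\Sigma^1_3$ definition $\theta(w,u)$. This formula says that $w\in\mathrm{WO}$ and that some real codes sequences $\langle d_\eta,u_\eta:\eta\le|w|\rangle$ which obey the definitions above and satisfy $u_{|w|}=u$. The genericity requirement is arithmetical in the code. Goodness lets us say, in a $\Sigma^1_3$ way, that the $d_\eta$ enumerate an initial segment in order and that each $u_\eta$ is least.

By Shoenfield absoluteness and Fact B, $V$ and $W'$ agree on $\Sigma^1_3$ statements about reals of $V$. Indeed, any witness in $W'$ lies in a small extension of $V$.

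For $\xi<\omega_1$, choose a code $w_\xi\in V$ for $\xi$. Then $\theta(w_\xi,u_\xi)$ remains true in $W'$, and the $\Sigma^1_3$ statement
$$\exists w\,\exists u\ (w\cong w_\xi\ \wedge\ \theta(w,u)\ \wedge\ u\ne u_\xi)$$
remains false. So $\theta$ defines "$w\in\mathrm{WO}$ and $u=u_{|w|}$" in $W'$ as well. In particular, $F=\{u:\exists w\,\theta(w,u)\}$ is $\Sigma^1_3$ there.

Now consider the following $\Sigma_1(\omega_1)$ statement about $\vec v$:

> $\vec v$ is a function with domain $\omega_1$, and there is a transitive $N\models\mathrm{ZFC}^-$ with $\omega_1,\vec v\in N$ which satisfies "every $\xi\in\operatorname{dom}\vec v$ has a code $w$ with $\theta(w,v_\xi)$".

It holds of $\vec u$, as witnessed by a transitive $N\prec H(\omega_2)$ of size $\aleph_1$ containing $\vec u$. Conversely, $\Sigma^1_3$ statements are upward absolute from any such $N$ by Shoenfield's theorem, since $\omega_1\in N$. So the statement implies $\vec v=\vec u$. ∎

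## 4. The coding forcing

### One step

Let $a\subseteq2^{<\omega}$ and $Y\subseteq F$. The poset $Q(a,Y)$ consists of the finite sets
$$q\subseteq\omega\times(Y\cup\omega^{<\omega})$$
such that, in each section $\{e:(i,e)\in q\}$,

* (i) the reals form an $a$-free set;
* (ii) no string is an initial segment of one of the reals.

The order is reverse inclusion.

Given a generic filter, let $T_i$ be the tree of initial segments of the reals that it puts in section $i$. Then, in the generic extension and in all larger models,
$$\text{each }[T_i]\text{ is }a\text{-free},\qquad F\cap\bigcup_i[T_i]=Y.\tag{$\dagger$}$$
The first assertion holds because forking at level $n$ depends only on the first $n+1$ values. The second follows by density. Any $u\in Y$ can be put in an unused section. If $u\in F\setminus Y$, a long enough initial segment of $u$ can be put in any given section $i$, and this keeps $u$ out of $[T_i]$.

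Let $m(q)$ be the least $m$ such that distinct reals occurring in $q$ have distinct restrictions to $m$. The *type* of $q$ consists of:

* the number $m(q)$;
* the set of pairs $(i,t)\in q$ with $t$ a string;
* the set of pairs $(i,u{\restriction}m(q))$ with $(i,u)\in q$ and $u$ a real.

There are countably many types.

**Lemma 4.** *Let $q_0,q_1,q_2\in Q(a,Y)$ have the same type. List the reals of $q_l$ lexicographically as $v_l^0,\dots,v_l^{k-1}$. If no triple $v_0^j,v_1^j,v_2^j$ is a fork with colour in $a$, then $q_0\cup q_1\cup q_2$ is a condition. In particular, the union of two conditions of the same type is a condition.*

*Proof.* Let $m=m(q_0)$. Neither $v^j_l{\restriction}m$ nor the set of sections of $q_l$ containing $v^j_l$ depends on $l$. Clause (ii) holds for the union because the three conditions have the same strings in each section.

Consider a fork at level $n$ in a section of the union. If $n<m$, replacing each $v^j_l$ by $v^j_0$ gives a fork at level $n$ in a section of $q_0$. If $n\ge m$, the three reals agree below $m$, so they are $v_0^j,v_1^j,v_2^j$ for a single $j$. In either case the colour is not in $a$.

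For the last assertion, take $q_2=q_1$. ∎

### The iteration

For the rest of this section, let $P=P_{\omega_2}\in W$ be any finite support iteration of posets $Q(\dot a_\alpha,\dot Y_\alpha)$, for $\alpha<\omega_2$. Let $J\subseteq P$ denote the generic filter.

The conditions of every iterand are finite sets belonging to $W$. We use only those $p\in P$ whose coordinates $p(\alpha)$ are such sets (formally, check names), with $p(\alpha)=\emptyset$ off the support. Call such a $p$ *determined* if, for every $\alpha$ and every $n<m(p(\alpha))$, the condition $p{\restriction}\alpha$ decides whether $c_n\in\dot a_\alpha$.

Determined conditions are dense in the usual iteration, so this restriction loses nothing. To see this, argue by induction on the largest point $\alpha$ of the support. First extend $p{\restriction}\alpha$ to decide $p(\alpha)$ and the finitely many required statements. Then extend it to a determined condition of $P_\alpha$.

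With this convention, $|P_\alpha|\le\aleph_1$ for $\alpha<\omega_2$. Unions of conditions are taken coordinatewise. We verify that a union is a condition by induction on the coordinate $\alpha$: once its restriction to $\alpha$ is a condition, that restriction forces everything forced by the restrictions of its constituents.

**Lemma 5.** *For $p,p'\in P$, the union $p\cup p'$ is a condition in each of the following cases.*

* *(a) $p(\alpha)$ and $p'(\alpha)$ have the same type for every $\alpha$ in both supports.*
* *(b) $p$ and $p'$ are determined and compatible.*

*Proof.* Case (a) follows from Lemma 4.

For (b), let $r$ be a common extension. Clause (ii) holds for $p(\alpha)\cup p'(\alpha)$, since this is a subset of $r(\alpha)$. Suppose that one of its sections contains a fork at level $n$. Two members of the fork come from the same condition, say $p(\alpha)$, so $n<m(p(\alpha))$. Hence $p{\restriction}\alpha$ decides whether $c_n\in\dot a_\alpha$. Its extension $r{\restriction}\alpha$ forces $c_n\notin\dot a_\alpha$, so $p{\restriction}\alpha$ does too. ∎

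**Lemma 6.** *$P$ is ccc, and NS is saturated in $W[J]$.*

*Proof.* Work in $W$, and identify types with natural numbers. For $n\ge1$, let $D_n$ be the set of conditions whose support has size at most $n$ and whose types on the support are less than $n$.

The types of $p\in D_n$ on its support specify a cylinder of measure at least $n^{-n}$ in the product probability space $n^{\omega_2}$. If two such cylinders meet, the conditions are compatible by Lemma 5(a). So every antichain in $D_n$ has at most $n^n$ elements. Since $P=\bigcup_nD_n$, it is ccc.

Suppose $p$ forces that the sets $\dot S_\gamma$, for $\gamma<\omega_2$, are stationary and have pairwise nonstationary intersections. Put
$$A_{\gamma,n}=\{\xi<\omega_1:\exists q\in D_n\ (q\le p\text{ and }q\Vdash\xi\in\dot S_\gamma)\}.$$
Since $p\Vdash\dot S_\gamma\subseteq\bigcup_nA_{\gamma,n}$, for each $\gamma$ some $A_{\gamma,n}$ is stationary. Fix an $n$ that works for $\aleph_2$ many $\gamma$.

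By saturation in $W$, any indexed family of $\aleph_2$ stationary sets has $\aleph_2$ disjoint pairs of indices with stationary intersections. Applying this repeatedly gives a finite $\Gamma\subseteq\omega_2$ such that $|\Gamma|>n^n$ and $\bigcap_{\gamma\in\Gamma}A_{\gamma,n}$ is stationary.

By the ccc, there is a club $C\in W$ such that $p$ forces $C\cap\dot S_\gamma\cap\dot S_{\gamma'}=\emptyset$ for all distinct $\gamma,\gamma'\in\Gamma$. Take $\xi\in C\cap\bigcap_{\gamma\in\Gamma}A_{\gamma,n}$. The conditions witnessing $\xi\in A_{\gamma,n}$ form an antichain of size $|\Gamma|$ in $D_n$, a contradiction. ∎

The next lemma says that nothing is coded by accident.

**Lemma 7.** *In $W[J]$, suppose that $a\subseteq2^{<\omega}$ and that some uncountable subset of $F$ is $a$-free. Then $a\subseteq\bigcup_{\alpha\in E}a_\alpha$ for some finite $E\subseteq\omega_2$.*

*Proof.* Work in $W$. Suppose $p^*$ forces that $\dot Z\subseteq F$ is uncountable and $\dot a$-free, and that no finite union of the $\dot a_\alpha$ contains $\dot a$. For $\xi<\omega_1$, choose distinct $y_\xi\in F$ and determined $p_\xi\le p^*$ with $p_\xi\Vdash y_\xi\in\dot Z$. We may assume that the supports form a $\Delta$-system with root $E$.

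By the ccc, some $r\le p^*$ forces that uncountably many $p_\xi$ belong to $J$. Strengthen $r$ so that it is determined and, for some $c\in2^{<\omega}$,
$$r\Vdash c\in\dot a\setminus\bigcup_{\alpha\in E}\dot a_\alpha.$$
Since $\dot a_\alpha$ is a $P_\alpha$-name, $r{\restriction}\alpha\Vdash c\notin\dot a_\alpha$ for each $\alpha\in E$.

Uncountably many $p_\xi$ are compatible with $r$. All but finitely many of these satisfy $\operatorname{supp}(p_\xi)\cap\operatorname{supp}(r)\subseteq E$. Keep only such $\xi$, and put $q_\xi=p_\xi\cup r$. This is a condition by Lemma 5(b). Thin out once more so that, for each $\alpha\in E$, the type of $q_\xi(\alpha)$ does not depend on $\xi$.

Let $\bar v_\xi$ consist of $y_\xi$, followed by the lexicographic lists of the reals of $q_\xi(\alpha)$, for $\alpha\in E$ in increasing order. These tuples have the same length. By Lemma 2 there are distinct $\xi,\eta,\zeta$ such that, in each position, the three entries are equal or form a fork of colour $c$.

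We claim that $q=q_\xi\cup q_\eta\cup q_\zeta$ is a condition. At $\alpha\notin E$, either all three coordinates equal $r(\alpha)$ or at most one is nonempty. At $\alpha\in E$, Lemma 4 applies, because $q{\restriction}\alpha$ forces $c\notin\dot a_\alpha$.

The reals $y_\xi,y_\eta,y_\zeta$ are distinct, so they form a fork of colour $c$. But $q$ forces that they belong to $\dot Z$ and that $c\in\dot a$. This is a contradiction. ∎

## 5. Proof of the theorem

For $z\in2^\omega$, let $\hat z=\{z{\restriction}n:n<\omega\}$. Call $z$ *marked* if $F$ is a union of countably many $\hat z$-free sets.

Fix a recursive coding of all sequences of trees on $\omega$ by elements of $2^\omega$. Write $\langle T^x_i:i<\omega\rangle$ for the sequence coded by $x$, and put
$$S_x=\Big\{\xi<\omega_1:u_\xi\in\bigcup_i[T^x_i]\Big\}.$$
This set is the same in every model under consideration that contains $x$.

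### The model

We define an iteration $P$ over $W$ as in Section 4. A bookkeeping function presents a set $Y\subseteq F$ at each even stage and an element $z\in2^\omega$ at each odd stage, taken from the current model. Since $2^{\aleph_1}=\aleph_2$, the iteration is ccc and $|P_\alpha|\le\aleph_1$ for $\alpha<\omega_2$, we can arrange in the usual way that every such object of the final model is presented cofinally often.

For $x,y\in2^\omega$, write $x\lhd y$ if $x$ is first presented before $y$ is. This will well-order $2^\omega$ in the final model.

At an even stage, force with $Q(\emptyset,Y)$. At an odd stage, force with $Q(\hat z,F)$ if one of the following holds:

* $z=0^\frown x$, and $S_x$ is stationary in the current model;
* $z=1^\frown(x\oplus y)$, where $x$ and $y$ have already been presented and $x\lhd y$.

At the remaining odd stages, force with $Q(\emptyset,\emptyset)$.

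Work from now on in the final model $W[J]$. By Lemma 6, NS is saturated. This is (1).

**Claim.** *The set of marked reals is*
$$\{0^\frown x:S_x\text{ is stationary}\}\ \cup\ \{1^\frown(x\oplus y):x\lhd y\}.$$

*Proof.* The tails of the iteration are ccc, so stationarity is absolute between the intermediate models and $W[J]$. By the bookkeeping, the displayed set therefore consists exactly of those $z$ for which we forced with $Q(\hat z,F)$. These are marked, by $(\dagger)$.

Conversely, if $z$ is marked, then some uncountable subset of $F$ is $\hat z$-free. By Lemma 7, $\hat z\subseteq\hat z_1\cup\dots\cup\hat z_k$ for some $z_1,\dots,z_k$ in the displayed set. One $z_i$ shares infinitely many initial segments with $z$, so $z=z_i$. ∎

### The complexity of being marked

We first check that Lemma 3 applies to $W[J]$. Every real $x$ has a nice $P_\alpha$-name for some $\alpha<\omega_2$. The poset $P_\alpha$ and this name are coded by a subset of $\omega_1$ in $W$. By Fact C(b), that subset lies in some $V[G_\beta]$ with $\beta<\delta$. The filter $J_\alpha=J\cap P_\alpha$ is also generic over $V[G_\beta]$. Thus $x\in V[G_\beta][J_\alpha]$, an extension of $V$ by a forcing of size less than $\delta$.

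So $\{\vec u\}$ is $\Sigma_1(\omega_1)$ and $F$ is $\Sigma^1_3$.

Now $z$ is marked if and only if
$$\exists h:\omega_1\to\omega\ \ \forall i\ \big(\{u_\xi:h(\xi)=i\}\text{ is }\hat z\text{-free}\big).$$
Given $\vec u$ and $h$, all remaining quantifiers range over $\omega_1$ or $\omega$. Hence **being marked is $\Sigma_1(\omega_1)$**.

Replacing each free set by its tree of initial segments, we see that $z$ is also marked if and only if there is $x\in2^\omega$ such that

* whenever $c_n\subseteq z$, no node of length $n$ in any $T^x_i$ has three immediate successors in $T^x_i$; and
* $\forall u\ (u\in F\rightarrow\exists i\ u\in[T^x_i])$.

The first clause is arithmetical and the second is $\Pi^1_3$. Hence **being marked is $\Sigma^1_4$**.

### Conclusion

By $(\dagger)$ at the even stages, every subset of $\omega_1$ equals $S_x$ for some $x$. So the Claim gives, for $S\subseteq\omega_1$,
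$$S\text{ is stationary}\iff\exists x\ (S=S_x\text{ and }0^\frown x\text{ is marked}).$$
The relation $S=S_x$ is $\Delta_1$ in $\vec u$, so the right side is $\Sigma_1(\omega_1)$. Nonstationarity is also $\Sigma_1(\omega_1)$, since it asserts that there is a club disjoint from $S$. This proves (2).

Finally, $x\lhd y$ holds if and only if $1^\frown(x\oplus y)$ is marked, so $\lhd$ is $\Sigma^1_4$. Its complement is defined by "$x=y$ or $y\lhd x$", so $\lhd$ is $\Delta^1_4$. A recursive injection of $\omega^\omega$ into $2^\omega$ transfers it to $\omega^\omega$. This proves (3). ∎

## 6. Appendix: proof of Lemma 1

This is Shelah's argument for proper forcing (see [1]). As in [13], CH makes it work for semiproper forcing. Inequalities between reals are pointwise.

We show by induction on $\beta\le\delta$ that every real of $V[G_\beta]$ is bounded by some $d_\xi$. Successor steps add no reals. In the second case of Fact C(d), every real lies in an earlier model: each value of a name is decided by a condition in some $G_\alpha$ with $\alpha<\beta$, and countably many such $\alpha$ are bounded below $\beta$.

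In the first case of Fact C(d), work in $V'=V[G_\alpha]$, and choose $\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in $\beta$. By Fact C(c), the quotient $B_\beta/G_\alpha$ is equivalent to the inverse limit $R$ of an iteration $\langle R_n,\dot U_n:n<\omega\rangle$ of separative semiproper forcings, where $R_n$ corresponds to $B_{\alpha_n}/G_\alpha$. Write $I_n$ for the $R_n$-generic filter. The induction hypothesis holds in every $V'[I_n]$, including $V'$ itself. Given $p\in R$ and a name $\dot f$ for a real, it therefore suffices to find $q\le p$ and $g\in V'$ with $q\Vdash\dot f\le g$.

A *guess* in $V'[I_n]$ is a decreasing sequence $\langle p_k:k<\omega\rangle$ in $R$ such that $p_k{\restriction}n\in I_n$ and $p_k$ decides $\dot f{\restriction}k$. Its *value* is the real determined by these decisions. By genericity, there is a guess below every $p'\in R$ with $p'{\restriction}n\in I_n$.

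For a large regular $\chi$, take a countable $N\prec H(\chi)$ containing the iteration, $\dot f$, $\langle d_\xi:\xi<\omega_1\rangle$ and a guess $\bar p^{\,0}\in V'$ below $p$. Choose $g$ pointwise above the value of $\bar p^{\,0}$ and eventually above every $d_\xi$ with $\xi\in N\cap\omega_1$.

We construct $q_n\in R_n$ with $q_{n+1}{\restriction}n=q_n$, and $R_n$-names for guesses $\bar p^{\,n}=\langle p^n_k:k<\omega\rangle$, such that $q_n$ forces:

* $N[I_n]\cap\omega_1=N\cap\omega_1$;
* $\bar p^{\,n}\in N[I_n]$, and its value is at most $g$;
* $p^n_0\le p^{n-1}_n$, if $n>0$.

The case $n=0$ is already arranged. Given $q_n$, work in $V'[I_n]$ with $q_n\in I_n$. For each $k$, use the induction hypothesis to choose $t_k\le p^n_k(n)$ in $U_n$, a name $\dot\gamma_k$ and a real $h_k\in V$ such that
$$t_k\Vdash\text{“}\dot\gamma_k\text{ is a guess in }V'[I_{n+1}]\text{ below }p^n_k\text{ with value at most }h_k\text{”}.$$
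By elementarity, the sequence of these choices can be taken in $N[I_n]$. Then the real $h(i)=\max_{k\le i}h_k(i)$ belongs to $N[I_n]$. So it is bounded by some $d_\xi$ with $\xi\in N[I_n]\cap\omega_1=N\cap\omega_1$. Fix $k>n$ such that $h(i)\le g(i)$ for all $i\ge k$.

Now $t_k$ forces that the value of $\dot\gamma_k$ is at most $g$. Below $k$, this value agrees with the value of $\bar p^{\,n}$. At $i\ge k$, it is at most $h_k(i)\le h(i)\le g(i)$. Let $q_{n+1}(n)$ name an $N[I_n]$-semigeneric extension of $t_k$, and let $\bar p^{\,n+1}$ name the guess $\dot\gamma_k$. This completes the construction.

Put $q=\bigcup_nq_n$. For $m\ge n$, it forces $p^m_0\le p^n_0$, and hence $p^n_0{\restriction}m\in I_m$. So if $q'\le q$ decides $p^n_0$ to be $p'$, separativity gives $q'{\restriction}m\le p'{\restriction}m$ for all $m$, that is, $q'\le p'$. Thus $q$ forces every $p^n_0$ into the generic filter. We have $p^0_0\le p$, and for $n>0$ the condition $p^n_0\le p^{n-1}_n$ forces $\dot f{\restriction}n\le g{\restriction}n$. Therefore $q\le p$ and $q\Vdash\dot f\le g$. ∎
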